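# A short proof that the Donaldson–Smith count equals the Gromov invariant

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f\colon (X,\omega)\to S^2$ be a symplectic Lefschetz fibration, with fibre class $F$ and canonical class $K$. As in the definition of the Donaldson–Smith count [Sm, §3.1], the fibres are irreducible. Identify $H^2(X;\mathbb Z)$ with $H_2(X;\mathbb Z)$ and put $d(\alpha)=\frac12(\alpha^2-K\cdot\alpha)$.

Taubes's invariant $Gr(\alpha)$ counts holomorphic curves in $X$ through $d(\alpha)$ points [T1]. The invariant $DS(\alpha)$ counts holomorphic sections of the relative Hilbert scheme of $f$ [DS, Sm]. Both are zero when $d(\alpha)<0$.

**Previous results.** Smith conjectured that $DS=Gr$, and sketched a proof modulo 2 for manifolds without symplectic tori of square zero [Sm]. Usher's theorem [U, Theorem 1.1] is the equality $DS(\alpha)=Gr(\alpha)$ for $\omega\cdot\alpha<\omega\cdot F$. His is the only proof I know of.

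The statement needs a convention about multiply covered exceptional spheres. Taubes's count omits them, while McDuff's version $Gr'$ gives them weight 1 [M, §3.1]. Let $\mathcal E_\alpha$ be the set of classes of embedded symplectic $(-1)$-spheres of area at most $\omega\cdot\alpha$.

**Theorem.** *Suppose that $\omega\cdot\alpha<\omega\cdot F$ and $d(\alpha)\ge0$.*

*(a) If $\alpha\cdot E\ge-1$ for all $E\in\mathcal E_\alpha$, then $DS(\alpha)=Gr(\alpha)$.*

*(b) If $E\in\mathcal E_\alpha$ and $\alpha\cdot E\le-2$, then $DS(\alpha)=DS(\alpha-E)$.*

*Consequently $DS(\alpha)=Gr'(\alpha)$ in all cases.*

The last assertion follows by iterating (b), each use of which lowers the area by a definite amount. Indeed, McDuff's definition gives $Gr'(\alpha)=Gr(\alpha)$ in case (a) and $Gr'(\alpha)=Gr'(\alpha-E)$ in case (b).

The two conventions agree on these classes when $b^+(X)>1$ [T2; M, §3.1]. Where they differ, Usher's statement must be read with $Gr'$. For example, take a generic pencil of plane quartics, blown up with small exceptional curves $E_i$, and let $H$ be the class of a line. For McDuff's class $H+2E_1$ the theorem gives $DS=Gr(H+E_1)=1$, whereas Taubes's original count is 0. The dimension count at the end of [U, §5] does not apply in case (b). Thus §§2–6 below replace Usher's proof, and §7 treats the remaining classes.

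**What is new.** The equation for sections has a continuous nonlinearity of order zero, so its isolated solutions have a Leray–Schauder index. We compute this index by three explicit deformations.

1. A one-line interpolation makes the almost complex structure integrable near the branch points of a curve, *without moving the curve*. The point is to let the complex structure of the fibres vary. This replaces the estimates, implicit function argument and induction on ramification in [U, §3].
2. A rescaling reduces the index, for every multiplicity, to a model on the normal bundle. For multiplicity one the model is Taubes's operator itself. This replaces the comparison of spectral flows in [U, §4].
3. For multiple tori, one exactly solvable equation gives all the wall-crossing formulas. This replaces the inhomogeneous perturbations, the Ionel–Parker comparison theorem and Taubes's bifurcation analysis, all used in [U, §5].

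From Usher I keep the plan of comparing local contributions, the aim of integrability near branch points, and the idea that invariance forces wall-crossing formulas. No result of [U] is used. The walls in §4 and the rescaling in Lemma 5 go back to Taubes [T1], who also studied a related equation on $\bigoplus N^k$ in [T2]. The tools are basic holomorphic curve theory [MS] and the Leray–Schauder degree [De, §8].

## 2. The two counts

Fix a set $\Omega$ of $d(\alpha)$ points in distinct regular fibres. A *$j$-cycle* is a finite sum $\sum m_iC_i$ of distinct irreducible closed $j$-holomorphic curves, with $m_i\geq1$.

### Taubes's count

The *sign* of an invertible real Cauchy–Riemann operator, possibly augmented by evaluation maps, is given by the parity of its spectral flow to a complex linear one.

Let $C$ be a connected embedded $j$-curve containing exactly $d(C)$ points of $\Omega$. Let $D=D_C$ be its deformation operator on the normal bundle $N$, and let $\mathrm{ev}$ be evaluation at these points. The pair $(C,1)$ is *nondegenerate* if $D\oplus \mathrm{ev}$ is invertible. Its weight $\mathrm{wt}(C,1)$ is the sign of this operator.

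Multiplicities $m>1$ are allowed only for tori of square zero. In that case $(C,m)$ is *nondegenerate*, and $D$ is *$m$-nondegenerate*, if the pullback of $D$ to every unbranched cover of degree at most $m$ is injective. The weight $\mathrm{wt}(C,m)$ is the coefficient of $t^m$ in
$$T_D=Q_k^{\operatorname{sgn}D}.$$
Here $k$ is the number of nontrivial real line bundles $\iota$ on $C$ with $\operatorname{sgn}(D\otimes\iota)=-1$, and
$$Q_0=\frac1{1-t},\quad Q_1=1+t,\quad Q_2=\frac{1+t}{1+t^2},\quad Q_3=\frac{(1+t)(1-t^2)}{1+t^2}.$$
Modulo $t^2$, only $\operatorname{sgn}D$ matters. Note that
$$Q_l(t)=Q_{l+1}(t)\,Q_{l\bmod 2}(t^2)\qquad(l=0,1,2).\tag{1}$$

Call a cycle *good* if its components are disjoint and every $(C_i,m_i)$ is nondegenerate. For generic tame $j$, the invariant $Gr(\alpha)$ is the sum of $\prod\mathrm{wt}(C_i,m_i)$ over the good cycles in class $\alpha$ through $\Omega$. See [T1], or the summary in [IP, §2].

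### Symmetric products

A *family* $Y\to\Sigma$ over a closed Riemann surface is a submersion with charts $(z,y)$ whose transition maps are smooth, and holomorphic in the fibre variable $y$. A *structure* on $Y$ is a continuous almost complex structure that extends the one on the fibres and makes the projection holomorphic. Its holomorphic sections are the $W^{1,4}$ solutions of
$$\partial_{\bar z}y=B(z,y),$$
where $B$ is continuous. Structures form an affine space, so they can be patched and smoothed by partitions of unity.

Let $U\to\Sigma$ be a family of curves with a structure $j$ given by $\partial_{\bar z}w=b(z,w)$, where $b$ is locally Lipschitz in $w$. The fibrewise symmetric product $\operatorname{Sym}^rU$ has the structure $\mathbb J_j$ given by
$$\partial_{\bar z}\sigma=\sum_i b(z,w_i)\,\frac{\partial\sigma}{\partial w_i}\tag{2}$$
for all symmetric polynomials $\sigma$ in the local roots $w_i$ (compare [ST]). The right side is continuous and symmetric in the roots, so it is continuous on the symmetric product.

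**Lemma 1.** *Off a finite subset of $\Sigma$, a holomorphic section of $\operatorname{Sym}^rU$ is locally a sum, with multiplicities, of disjoint holomorphic sections of $U$. The finite set is empty if $U$ is a line bundle of degree zero.*

*Proof.* In a connected chart, let $q$ be the largest number of ordered pairs $(i,k)$ with $w_i\ne w_k$ at any point. Let $\delta$ be the $q$-th elementary symmetric function of the differences $w_i-w_k$. At each point at most one of its monomials is nonzero. Hence $\delta\not\equiv0$, and (2) with the Lipschitz bound gives $|\partial_{\bar z}\delta|\le c|\delta|$.

By the similarity principle, the zeros of $\delta$ are isolated and positive. Near any other point no multiple root can split, by maximality of $q$. There (2) says that each root is holomorphic. If $U$ is a line bundle of degree zero, then $\delta$ is a global section of $U^{\otimes q}$, so it has no zeros. ∎

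For smooth $j$, removal of singularities now identifies holomorphic sections with $j$-cycles having no fibre components. Write $s_{\mathcal C}$ for the section of a cycle $\mathcal C$.

### The Donaldson–Smith count

We recall the setting of [DS, Sm]. Call a smooth tame $j$ on $X$ *fibred* if it makes $f$ holomorphic and is integrable near the singular fibres. Such a $j$ defines the relative Hilbert scheme $X_r(f)$, where $r=\alpha\cdot F$. We set $X_0(f)=S^2$, and $X_r(f)=\emptyset$ for $r<0$.

This closed manifold contains $\operatorname{Sym}^r(X\setminus\operatorname{Crit}f)$ as an open set. The structure $\mathbb J_j$ extends over it, is integrable near the singular fibres, and is tamed by a symplectic form. The correspondence between sections and cycles holds near the singular fibres by the definition of the Hilbert scheme.

At most one homotopy class $c_\alpha$ of sections sweeps out the class $\alpha$, and its expected complex dimension is $d(\alpha)$ [Sm, §4]. Each $p\in\Omega$ imposes the constraint that $s(f(p))$ lie in the smooth hypersurface $H_p$ of divisors containing $p$. The invariant $DS(\alpha)$ is the signed count of constrained holomorphic sections in $c_\alpha$, for a generic smooth structure $J$ equal to $\mathbb J_j$ near the singular fibres. It is independent of these choices.

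We need the usual compactness argument in the following form.

**Lemma 2.** *If $J_n\to\mathbb J_j$ uniformly, any sequence of $J_n$-holomorphic sections in $c_\alpha$ has a subsequence converging uniformly to a $\mathbb J_j$-holomorphic section.*

*Proof.* Gromov compactness holds for uniformly convergent continuous almost complex structures [IS]. A limit consists of a section $s$ and spheres in fibres. The spheres sweep out a class $kF$ with $k\ge0$, so $s$ gives a $j$-cycle in class $\alpha-kF$. Since $\omega\cdot\alpha<\omega\cdot F$, we have $k=0$. Thus $s\in c_\alpha$, and no area is left for spheres. ∎

The same argument excludes bubbling for all $J$ sufficiently close to $\mathbb J_j$.

## 3. The index of a section

Let $s_0$ be a holomorphic section of a family $Y\to\Sigma$. Suppose it satisfies $d$ constraints $h_i(s(z_i))=0$, each defining a smooth complex hypersurface in a fibre, and that the constrained problem has expected dimension zero.

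A neighbourhood of $s_0$ can be identified, holomorphically on fibres, with an open set in a vector bundle $V$. If $s_0$ is smooth, take local fibrewise holomorphic maps to $s_0^*T^{\rm vert}Y$ that send $s_0$ to zero with vertical derivative the identity. Then average them by a partition of unity on $\Sigma$. If $s_0$ is only continuous, use a nearby smooth section; the size of the resulting chart is uniform. The construction also works with parameters.

Give $V$ a holomorphic structure. The constrained equation is
$$\Phi(s):=\big(\bar\partial s-B(s),\ (h_i(s(z_i)))_i\big)=0\quad\text{in }L^4\oplus\mathbb C^d.$$
The operator $(\bar\partial,0)$ has Fredholm index zero. Let $\Pi$ be an $L^2$ projection onto its kernel, and let $R$ be a complex isomorphism from the kernel to a complement of its image. Then
$$L=(\bar\partial,0)+R\Pi\tag{3}$$
is a complex linear isomorphism. Since $W^{1,4}\subset C^0$ is compact, the map
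$$L^{-1}\Phi=\mathrm{id}+L^{-1}(\Phi-L)$$
extends to a compact perturbation of the identity on an open subset of $C^0(V)$.

If $s_0$ is an isolated solution, define $\operatorname{ind}(s_0)$ to be its Leray–Schauder index. The standard properties of the degree give the following.

**(I1)** If $J'$ is smooth, is sufficiently $C^0$-close to the given structure, and has nondegenerate solutions near $s_0$, then $\operatorname{ind}(s_0)$ is the sum of their signs. Indeed, the degree is stable under small perturbations, and the degree of $L^{-1}d\Phi$ is given by the parity of the spectral flow from $L$ to $d\Phi$. Generic $J'$ has nondegenerate solutions, so the index is independent of our choices.

**(I2)** The degree is additive and homotopy invariant. In particular, the index is constant in a deformation during which the solution remains uniformly isolated.

**(I3)** The index is multiplicative under fibre products. This applies to sums of cycles with disjoint supports.

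**(I4)** If the compact part of $L^{-1}\Phi$ takes values in a closed subspace, the index can be computed in that subspace.

## 4. The linear model

Let $D$ be a real Cauchy–Riemann operator on a line bundle $N\to C$. The equation $Du=0$ is a structure on $N$. By (2) it induces a structure on
$$\operatorname{Sym}^mN=N\oplus N^2\oplus\dots\oplus N^m.$$
Let $n_m(D)$ be the index of the zero section, with point constraints when $m=1$. By (I1),
$$n_1(D)=\operatorname{sgn}(D\oplus\mathrm{ev})\tag{4}$$
whenever this operator is invertible.

For the rest of this section, $C$ is a torus and $\deg N=0$. If $D$ is $m$-nondegenerate, Lemma 1 shows that zero is the only solution in $\operatorname{Sym}^kN$ for $k\le m$. Hence
$$P_D=1+\sum_{k\ge1}n_k(D)t^k$$
is defined modulo $t^{m+1}$, and is locally constant in $D$.

Fix a finite connected unbranched cover $\hat C\to C$, with deck group $G$. Hats denote pullbacks.

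**Lemma 3.** *The kernel and cokernel of $\hat D$ are isomorphic representations of $G$, of real dimension at most 2. Vary $D$ by terms of order zero supported in a given nonempty open subset of $C$. Then the operators with $\dim\ker\hat D=1$ form a hypersurface, and those with $\dim\ker\hat D=2$ form submanifolds of codimension at least 2.*

*Proof.* Put $\mathcal K=\ker\hat D$ and $\mathcal K'=\ker\hat D^*$. We can deform $D$ to the $\bar\partial$-operator of a non-torsion line bundle, whose pullback is invertible. So the equivariant index vanishes and $\mathcal K\cong\mathcal K'$.

Nonzero elements of $\mathcal K$ and $\mathcal K'$ vanish nowhere, by the similarity principle in degree zero. Evaluation at any point is therefore injective on both spaces, which bounds their dimension.

The nearby operators with kernel of the same dimension form the zero set of a map to $\operatorname{Hom}_G(\mathcal K,\mathcal K')$, whose derivative is $A\mapsto\mathrm{pr}_{\mathcal K'}\hat A|_{\mathcal K}$. An invariant tensor in $\mathcal K\otimes\mathcal K'$ that annihilates the image of this derivative vanishes pointwise over the open set. It is then zero, by injectivity of evaluation. So the derivative is onto, and the codimension is $\dim\operatorname{End}_G\mathcal K$. Since $G$ is abelian, this is at least 2 when $\dim\mathcal K=2$. ∎

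**Proposition 4.** *If $D$ is $m$-nondegenerate, then $P_D\equiv T_D \pmod{t^{m+1}}$.*

*Proof.* We use induction on $m$, for all tori at once. The case $m=0$ is trivial. Choose $\hat C$ to dominate all connected covers of degree at most $\max(m,4)$.

For the $\bar\partial$-operator of a non-torsion bundle, (2) is the invertible complex linear equation $\bar\partial\sigma=0$. Thus $P=1/(1-t)=T$.

Join this operator to $D$ by a path and perturb the path slightly, endpoints included. By Lemma 3 we may assume that the pullbacks are invertible except at finitely many transverse crossings of the hypersurface. It suffices to show that the congruence survives one crossing, at an operator $D_*$.

*An exactly solvable equation.* Let $\xi$ span $\ker\hat D_*$. The group $G$ acts on it by a character $\iota\colon G\to\{\pm1\}$, which we also regard as a real line bundle. Choose the metric on $N$ so that $|\xi|\equiv1$, and write $\langle\,,\rangle$ for the pointwise real inner product. Let $\kappa$ span $\ker\hat D_*^*$. It also transforms by $\iota$.

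For any odd Lipschitz function $h\colon\mathbb R\to\mathbb R$, the equation
$$D_*u+h(\langle u,\xi\rangle)\,\kappa=0\tag{5}$$
is therefore defined on $C$. We claim that *if the Lipschitz constant $\lambda$ of $h$ is small, the solutions on $\hat C$ are exactly $u=c\xi$ with $c$ a zero of $h$.*

These are clearly solutions. Conversely, pairing (5) with $\kappa$ gives
$$\int_{\hat C} h(\langle u,\xi\rangle)|\kappa|^2=0.$$
So at some point the value $c$ of $\langle u,\xi\rangle$ is a zero of $h$. Put $v=u-c\xi$. The elliptic estimate bounds the uniform distance from $v$ to $\mathbb R\xi$ by a multiple of $\|\hat D_*v\|_\infty$. Since $\langle v,\xi\rangle$ vanishes somewhere, this gives
$$\|v\|_\infty\le c_0\|\hat D_*v\|_\infty\le c_0\lambda\|\kappa\|_\infty\|v\|_\infty,$$
with $c_0$ independent of $h$ and $u$. For small $\lambda$ this forces $v=0$, proving the claim.

*Wall-crossing for $P$.* The operators $D_\pm=D_*\pm\lambda\langle\cdot,\xi\rangle\kappa$ lie on opposite sides of the hypersurface. Let $h_0(x)=\lambda x$, and let $h_1$ be the odd function with
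$$h_1(x)=-\lambda x\quad(0\le x\le1),\qquad h_1(x)=\lambda(x-2)\quad(x\ge1).$$
Every convex combination of $h_0$ and $h_1$ has its zeros in $[-2,2]$. By the claim and Lemma 1, the corresponding solutions in $\operatorname{Sym}^kN$, for $k\le m$, are uniformly bounded. So $h_0$ and $h_1$ give the same total degree.

For $h_0$, equation (5) is $D_+u=0$. For $h_1$, its solutions are $0$ and $\pm2\xi$. Near $0$ it is exactly $D_-u=0$, and near $\pm2\xi$ it is exactly $D_+(u\mp2\xi)=0$.

If $\iota$ is trivial, $\pm2\xi$ are two sections over $C$, and (I2) and (I3) give $P_{D_+}\equiv P_{D_-}P_{D_+}^2$. Otherwise they form one copy of the double cover $\pi\colon\tilde C\to C$ defined by $\iota$. Sections of $\operatorname{Sym}^{2k}N$ near $k\tilde C$ are then the same as sections of $\operatorname{Sym}^k\pi^*N$ over $\tilde C$. Hence, modulo $t^{m+1}$,
$$\begin{aligned}P_{D_+}P_{D_-}&\equiv1&&(\iota\text{ trivial}),\\ P_{D_+}(t)&\equiv P_{D_-}(t)\,P_{\pi^*D_+}(t^2)&&(\iota\text{ nontrivial}).\end{aligned}\tag{6}$$

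*Wall-crossing for $T$.* Of the four signs, only $\operatorname{sgn}(D\otimes\iota)$ changes at the crossing. This gives the first relation in (6) for $T$.

For the second, let $\iota',\iota''$ be the other nontrivial real line bundles, and let $l$ of them have negative sign. The four real line bundles on $\tilde C$ push forward to $\mathbb R\oplus\iota$, to $\iota'\oplus\iota''$, and to two flat plane bundles whose holonomy is generated by a quarter turn. Twisting by either plane bundle gives sign $+1$: every operator so twisted commutes with the quarter turn, so the spectral flow is even. Therefore
$$T_{\pi^*D_+}=Q_{l\bmod2}^{\ \operatorname{sgn}(D_+)\operatorname{sgn}(D_+\otimes\iota)},$$
and the second relation for $T$ is (1).

Finally, $\pi^*D_+$ is $\lfloor m/2\rfloor$-nondegenerate. By induction, $P_{\pi^*D_+}(t^2)\equiv T_{\pi^*D_+}(t^2)$ modulo $t^{m+1}$. So if $P\equiv T$ on one side of the hypersurface, (6) gives the same on the other. ∎

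## 5. The index of a curve

**Lemma 5.** *Let $(C,m)$ be nondegenerate for $j$. Let $j_n\to j$ smoothly, with $C$ holomorphic for every $j_n$. Suppose that $j_n$-cycles $\mathcal C_n$ pass through $C\cap\Omega$, lie in tubular neighbourhoods shrinking to $C$, and are homologous there to $mC$. Then $\mathcal C_n=mC$ for large $n$.*

*Proof.* Otherwise, along a subsequence, there are components $C_n\ne C$ homologous to $lC$, with $1\le l\le m$. By adjunction their genus is at most that of $C$.

Identify a tubular neighbourhood with $N$, and dilate its fibres so that the maximal distance of $C_n$ from the zero section is 1. The dilated structures converge smoothly on compact sets to the structure $D_Cu=0$, which is tame on any disc bundle for a suitable symplectic form. So the curves have a Gromov limit, and it reaches distance 1.

Each nonconstant component of the limit covers $C$. If $m=1$, there is just one, and it is a section vanishing on $C\cap\Omega$. If $C$ is a torus, each is an unbranched cover of degree at most $m$, by the genus bound. In either case we obtain a nonzero kernel element, contradicting nondegeneracy. ∎

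**Proposition 6.** *Let $j$ be fibred and let $(C,m)$ be nondegenerate. Suppose that $C$ is not a fibre and misses $\operatorname{Crit}f$. Then $s_{mC}$, constrained by $C\cap\Omega$, is isolated, and*
$$\operatorname{ind}(s_{mC})=\mathrm{wt}(C,m).$$

*Proof.* Isolation follows from Lemma 5. Let $\varphi=f|_C$, and let $S\subset S^2$ be a finite set containing its critical values.

**Step 1: make $j$ integrable near $\varphi^{-1}(S)$.** At $p\in\varphi^{-1}(S)$, choose holomorphic coordinates $z$ on $S^2$ and $\zeta$ on $C$ in which $\varphi$ is $z=\zeta^n$, with $n\geq1$.

Extend $\zeta$ to a smooth function $w$ near $p$ such that $dw$ is complex linear at points of $C$ and $dz\wedge dw\ne0$. To do so, compose $\zeta$ with a tubular projection whose fibres are tangent along $C$ to complex lines transverse to both $C$ and the fibres of $f$.

The form $\gamma=\bar\partial_jw$ vanishes at points of $C$. Let $0\le\chi\le1$ be a cutoff function with small support, equal to 1 near $p$. For $0\le\tau\le1$, define $j_\tau$ by declaring
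$$dz,\qquad dw-(1-\tau\chi)\gamma\tag{7}$$
to be of type $(1,0)$. Then $j_0=j$. Every $j_\tau$ makes $f$ holomorphic, and equals $j$ along $C$ and off the support of $\chi$. For $j_1$, the functions $(z,w)$ are holomorphic coordinates near $p$, in which $C=\{z=w^n\}$.

Use $\nu=z-w^n$ as a normal coordinate. A graph $\nu=u(w)$ is holomorphic when the wedge product of the forms (7) vanishes on it. Since $\gamma$ vanishes along $C$, the linearization of this condition is
$$du\wedge dw-(1-\tau\chi)\,dz\wedge\nabla_u\gamma=0.$$
So the normal operator is $\bar\partial+(1-\tau\chi)A$, with $A$ a fixed term of order zero. No derivative of $\chi$ occurs. As a map $W^{1,4}\to L^4$, the operator therefore changes by at most a constant times $\operatorname{area}(C\cap\operatorname{supp}\chi)^{1/4}$. The same holds on each of the finitely many relevant covers.

For small support, then, $(C,m)$ stays nondegenerate and keeps its weight. The symmetric products for $j_\tau$ vary smoothly with $\tau$, because isothermal coordinates depend smoothly on parameters. By Lemma 5 and (I2), the index is unchanged too. We may thus replace $j$ by $j_1$, at each $p$ in turn.

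**Step 2: rescale.** Choose unions $\Delta\Subset\Delta'$ of small open discs about the points of $S$. Trivialize $N$ over $\varphi^{-1}(\Delta')$ by $d\nu$, and extend the resulting holomorphic structure to all of $N$.

Over $S^2\setminus\bar\Delta$ the map $\varphi$ is unbranched. There, the averaging construction of §3 identifies a neighbourhood of $C$ with a neighbourhood of the zero section of $N$, taking fibres of $f$ holomorphically to fibres of $N$. After shrinking $\Delta'$ slightly, we can require that over $\Delta'\setminus\bar\Delta$ the identification is
$$(w,\nu)\mapsto(\zeta,\nu),\qquad \zeta=(w^n+\nu)^{1/n},$$
using the root near $w$. The structure $j$ becomes an equation $\bar\partial u=b(u)$, where $b(0)=0$ and $b$ vanishes over $\Delta'$. Extending $b$ by zero, we have $D_C=\bar\partial-b'(0)$ on all of $C$.

Put $W=N\oplus\dots\oplus N^m$, and let $V=\varphi_*W$ be its holomorphic direct image on $S^2$. Near $s_{mC}$ the symmetric product has two charts with values in $V$.

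* Over $S^2\setminus\bar\Delta$, record the $m$ points near each sheet of $C$ by their monic polynomial in the fibre of $N$.
* Over $\Delta'$, the $nm$ points near $p$ are the roots of a monic polynomial in $w$. Repeated division by $\nu=z-w^n$ writes it uniquely, up to an overall sign, as
$$\nu^m+\sigma_1(w)\nu^{m-1}+\dots+\sigma_m(w),\qquad\deg\sigma_k<n.$$
Since $1,\zeta,\dots,\zeta^{n-1}$ is a basis of the local direct image of $\mathcal O_C$, the polynomials $\sigma_k(\zeta)$, for all $p$, define a point of $V$.

In both charts $s_{mC}$ is the zero section. Rescale both by $\sigma_k\mapsto\epsilon^k\sigma_k$, for $0<\epsilon\le1$. On the sheet $\zeta$, the transition map now sends $\sigma$ to the Weierstrass polynomial in $\nu$ of
$$\nu^m+\sum_k\sigma_k\big((\zeta^n-\epsilon\nu)^{1/n}\big)\,\nu^{m-k}.$$
For small $\sigma$ this map is holomorphic in $(\epsilon,z,\sigma)$, including at $\epsilon=0$, where it is the identity.

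Over $\Delta'$ the equation remains $\bar\partial\sigma=0$. Elsewhere it is induced by $b(\epsilon u)/\epsilon$, which tends to $b'(0)u$. The constraints say that $\sigma_m$ vanishes on $C\cap\Omega$, for every $\epsilon$. So the deformation extends to $\epsilon=0$. There the equation is the direct image of the linear model for $D_C$ on $W$.

At $\epsilon=0$ the only solution is zero, by nondegeneracy. For $\epsilon>0$ the zero solution is uniformly isolated, because the rescaling maps a small neighbourhood of it into an isolating neighbourhood of $s_{mC}$. By (I2), we may compute the index at $\epsilon=0$.

**Step 3: pass from $S^2$ to $C$.** Continuous sections of $V$ that are holomorphic over $\Delta'$ are the same as continuous sections of $W$ that are holomorphic over $\varphi^{-1}(\Delta')$. Call this Banach space $Z$.

In (3), define $\Pi$ by integration over the complement of $\Delta'$, and choose the forms in the image of $R$ to vanish over $\Delta'$. Unique continuation for the kernel and cokernel of $\bar\partial$ permits both choices. The same $R\Pi$ then serves for $V$ and for $W$.

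In both problems the compact part of $L^{-1}\Phi$ takes values in $Z$, and the two restrictions to $Z$ coincide. By (I4), the index is $n_m(D_C)$. This equals $\mathrm{wt}(C,m)$ by (4) and Proposition 4. ∎

## 6. Proof of part (a)

It remains to choose $j$ and add up the indices. The next lemma is the standard transversality argument, adapted to fibred structures as in [U, §2].

**Lemma 7.** *For generic fibred $j$, every irreducible curve $C$ other than a fibre, of geometric genus $g$, satisfies*
$$\#\big(C\cap(\Omega\cup\operatorname{Crit}f)\big)\le g-1-K\cdot C\le d(C).\tag{8}$$
*If both are equalities, then $C$ is embedded, and $D_C$ augmented by evaluation at these points is invertible. If $C$ is an embedded torus of square zero, then $D_C$ is $m$-nondegenerate for all $m$.*

*Proof.* Keep $j$ fixed on the fibres and near the singular fibres, and vary the coefficient $b$ elsewhere. Consider simple maps $u$, not into a fibre, sending $k$ marked points to specified points of $\Omega\cup\operatorname{Crit}f$.

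Each such map has an open set of injective points where $f\circ u$ is an immersion and $b$ is free. On that set, variations of $b$ give all vertical values of the linearized equation, and variations of the complex structure of the domain give all tangential values. An element of the universal cokernel therefore vanishes on that set, and hence everywhere by unique continuation.

By Sard–Smale, these moduli spaces are regular for generic $j$, of real dimension $2(g-1-K\cdot C-k)$. Together with the adjunction inequality, this proves the first two assertions.

The pairs $(j,C)$ with $C$ a square-zero torus and $D_C$ invertible form a second countable space. By the implicit function theorem, its projection to the space of $j$ is a local homeomorphism. Changing $b$ by a term vanishing on $C$ adds to $D_C$ an arbitrary term of order zero in a small disc. So, by Lemma 3, the pairs that fail to be $m$-nondegenerate form a closed nowhere dense set. Its projection is meagre. ∎

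Fix such a $j$, and let $\sum m_iC_i$ be a cycle in class $\alpha$ through $\Omega$. It contains no fibre, since $\omega\cdot\alpha<\omega\cdot F$. We show that it is good by the usual dimension count (compare [M, §2]).

By (8), $d(C_i)\ge0$. Adjunction then shows that either $C_i^2\ge0$ or $C_i$ is an exceptional sphere. In both cases $(\alpha-C_i)\cdot C_i\ge0$: by positivity of intersections in the first, and by hypothesis in the second. Thus
$$d(\alpha)=\sum m_i\Big(d(C_i)+\tfrac12(\alpha-C_i)\cdot C_i\Big)\ \ge\ \sum d(C_i)\ \ge\ \#\Omega=d(\alpha).$$
So equality holds throughout, and also in (8). Each $C_i$ is embedded, misses $\operatorname{Crit}f$, and satisfies
$$(m_i-1)\,d(C_i)=0,\qquad (m_i-1)C_i^2+\sum_{k\ne i}m_k\,C_k\cdot C_i=0.$$

A component with $C_i^2\ge0$ is therefore disjoint from the others, and it is multiple only if it is a torus of square zero. If two exceptional components met, the second equation would give $m_i>m_k>m_i$. So they too are disjoint, and they have multiplicity one. By Lemma 7, the cycle is good.

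By Lemmas 2 and 5 there are finitely many such cycles $\mathcal C$. For a generic smooth $J$ near $\mathbb J_j$, Lemma 2 places every section counted by $DS(\alpha)$ near one of the $s_{\mathcal C}$. Now (I1), (I3) and Proposition 6 give
$$DS(\alpha)=\sum_{\mathcal C}\operatorname{ind}(s_{\mathcal C})=\sum_{\mathcal C}\prod_i\mathrm{wt}(C_i,m_i).$$

To see that this is $Gr(\alpha)$, take generic tame structures $j_n\to j$. Each $C_i$ persists through its marked points, with the same weights, by the implicit function theorem. Any sequence of cycles counted for $j_n$ has a subsequence converging to some $\mathcal C$. Apply diffeomorphisms tending to the identity and fixing $\Omega$ that move the persisting components back to the $C_i$. Lemma 5 then shows that, for large $n$, the persisting cycles are the only ones. This proves (a). ∎

## 7. Proof of part (b)

Put $m=-\alpha\cdot E\ge2$, so that $d(\alpha-E)=d(\alpha)+m-1$. We arrange that every section contains $E$, and identify the obstruction bundle with $m-1$ further point constraints.

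**The sphere.** For every tame $j$, the exceptional class $E$ is represented by a stable map of genus zero. Take $j$ as in Lemma 7. No component is a fibre, by area, and every underlying simple sphere has $-K\cdot C\ge1$, by (8). Since $-K\cdot E=1$, the map is a single embedded sphere, also denoted $E$. It misses $\Omega\cup\operatorname{Crit}f$.

Apply Step 1 of §5 to $E$. Include the critical values of $f$ in $S$, and take $w$ holomorphic over them. Then cut off the term $b$ of Step 2 near the zero section. These changes are $C^0$-small, so we obtain a fibred $j$ that is integrable near $E$.

**A structure adapted to $E$.** Let $\varphi=f|_E$, and let $E_z$ be the divisor cut out by $E$ on the fibre over $z$. Adding $E_z$ embeds $Y'=X_{r-E\cdot F}(f)$ in $Y=X_r(f)$.

Let $\mathcal R=\varphi_*\mathcal O_E$, a bundle of algebras on $S^2$. Let $\mathcal V\to Y$ have fibre $H^0(E_z,\mathcal O(y))$ at $y\in Y_z$. It is locally free of rank one over $\mathcal R$, and has a tautological section $\rho$. In coordinates, $\rho$ is the remainder of the polynomial of $y$ on division by the polynomial of $E_z$. So $\rho$ vanishes transversely, exactly along $Y'$.

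Call a smooth structure $J$ *adapted* if locally
$$\bar\partial_J\rho=\theta\rho$$
for a smooth $\mathcal R$-valued form $\theta$. This condition is affine in $J$ and independent of the trivialization.

Locally $Y$ is a fibre product of two factors, recording the points near $E$ and the remaining points. The first factor is integrable, and $\rho$ is a holomorphic function on it. Smoothing $\mathbb J_j$ on the second factor and patching therefore gives adapted structures arbitrarily close to $\mathbb J_j$. They preserve $Y'$.

Any perturbation of $J|_{Y'}$ extends to an adapted one: extend it locally tangent to the level sets of $\rho$, and patch. So we may assume that $J|_{Y'}$ is generic. The sections of $Y'$ in $c_{\alpha-E}$ constrained by $\Omega$ then form a closed oriented manifold $\mathcal M$ of dimension $2(m-1)$.

**The obstruction bundle.** Since $\rho$ generates $\mathcal V$ on a dense set, $\theta$ is unique. So $\bar\partial_J-\theta$ is a globally defined $\mathcal R$-linear operator on $\mathcal V$.

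For a holomorphic section $s\in c_\alpha$, this operator makes $s^*\mathcal V$ the direct image of a holomorphic line bundle $\Lambda_s$ on $E$. Its degree is $\alpha\cdot E=-m$. The holomorphic section $s^*\rho$ must therefore vanish, so $s$ lies in $Y'$. Hence $\mathcal M$ is the whole constrained moduli space in $Y$.

Under $d\rho$, the part of the linearization normal to $Y'$ is the $\bar\partial$-operator of $\varphi_*\Lambda_s$, which is complex linear and injective. So $\mathcal M$ is cut out cleanly, and $DS(\alpha)$ is the Euler number of its cokernel bundle [MS, §7.2]. The fibre of this bundle is
$$H^1(E,\Lambda_s)=H^1(E,\mathcal O(-m))\otimes H^0(E,\Lambda_s(m))\cong\mathbb C^{m-1}\otimes\Lambda_s|_x,$$
for a fixed point $x\in E$ in a regular fibre.

The lines $\Lambda_s|_x$ form the pullback of $\mathcal O(H_x)$ under evaluation at $f(x)$. The class of $H_x$ does not depend on the point $x$ of that fibre, and it restricts on $Y'$ to the class of a point constraint. The Euler number therefore counts sections of $Y'$ through $d(\alpha)+m-1=d(\alpha-E)$ points. This count is $DS(\alpha-E)$. ∎
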